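\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\OS}{\operatorname{OSASM}}
\newcommand{\av}{\operatorname{A_V}}
\newcommand{\ao}{\operatorname{A_O}}
\newcommand{\avc}{\operatorname{A_{VC}}}

\begin{document}

\title{Bijections between Symmetry Classes of Alternating Sign Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{alternating sign matrices, symmetry classes, six-vertex model,
involution principle, flagged tableaux.}

\begin{abstract}
We construct an explicit bijection between vertically symmetric alternating sign
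matrices of order $2n+1$ and off-diagonally symmetric alternating sign matrices
of order $2n$. It respects the position of the $1$ on the boundary, and it yields
bijective proofs of two identities for which Fischer and Saikia asked for such
proofs. More generally, we introduce a three-parameter family of arrays that also
contains the vertically and horizontally symmetric and the vertically and
horizontally perverse matrices. We show bijectively that each such array amounts
to an off-diagonally symmetric matrix together with a pair of flagged tableaux.
The bijections use the involution principle.
\end{abstract}

\maketitle

\section{Introduction}

A square matrix with entries $0$, $1$ and $-1$ is an \emph{alternating sign
matrix} (ASM) if the non-zero entries of every row and of every column form a
sequence $1,-1,1,\ldots,-1,1$. Two examples are
\[
\begin{pmatrix}
0&0&1&0&0\\ 1&0&-1&0&1\\ 0&0&1&0&0\\ 0&1&-1&1&0\\ 0&0&1&0&0
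\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
0&1&0&0\\ 1&0&0&0\\ 0&0&0&1\\ 0&0&1&0
\end{pmatrix}.
\]
The first is \emph{vertically symmetric} (a VSASM). The second is
\emph{off-diagonally symmetric} (an OSASM), that is, symmetric with zero diagonal.
ASMs were counted by Zeilberger \cite{Zei} and by Kuperberg \cite{Kup96}.
Kuperberg \cite{Kup02} went on to count several classes with symmetries, and found
that VSASMs of order $2n+1$ and OSASMs of order $2n$ are both counted by
\begin{equation}\label{eq:count}
\prod_{i=1}^n\frac{(6i-2)!}{(2n+2i)!}=1,\,3,\,26,\,646,\ldots .
\end{equation}
Okada \cite{Oka} and Razumov and Stroganov \cite{RS} showed that, at a root of
unity, the two partition functions reduce to the same symplectic character.

The coincidence survives refinement. Let $\ao(2n,i)$ count the OSASMs whose first
row has its $1$ in column $i$. Let $\avc(2n+1,i)$ count the VSASMs whose first
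column has its $1$ in row $i$, and let $\av(2n+1,i)$ count those whose second row
has its leftmost $1$ in column $i$. Then
\begin{align}
\avc(2n+1,i)&=\ao(2n,i),\label{eq:KY}\\
\av(2n+1,i)&=\ao(2n,i)+\ao(2n,i+1),\label{eq:FS1}\\
\av(2n+1,i)&=\avc(2n+1,i)+\avc(2n+1,i+1),\label{eq:FS2}
\end{align}
where $1\le i\le n$ in the last two lines. Identity \eqref{eq:KY} was conjectured
by Kutin and Yuen and proved in \cite{RS}. The other two are due to Fischer and
Saikia \cite{FS}, who ask for bijective proofs of them in their first two closing
problems.

As far as we know, no bijection between VSASMs and OSASMs has been constructed,
even without refinement. The closest work is that of Fischer and Konvalinka
\cite{FK1,FK2}, who treat unrestricted ASMs by means of signed sets and the
involution principle of Garsia and Milne \cite{GM}; see also Inoue \cite{Ino}.
Their starting point is the operator formula for monotone triangles. The known
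proofs of the identities above use the six-vertex model instead. Bressoud
\cite{Bre} has raised the problem of making that method bijective.

In this paper we prove \eqref{eq:KY}--\eqref{eq:FS2} bijectively
(Theorem~\ref{thm:vs}), and we place the coincidence in a larger family. A
\emph{walled ASM} of type $(p,m,q)$ lives on a pentagon with a vertical, a
diagonal and a horizontal wall, of lengths $p$, $m$ and $q$. The set $\W(p,m,q)$
of these arrays specializes to VSASMs, to OSASMs, to vertically and horizontally
symmetric ASMs (VHSASMs) and to vertically and horizontally perverse ASMs
(VHPASMs). Our main result, Theorem~\ref{thm:main}, is a bijection
\[
\W(p,m,q)\longrightarrow \OS(2n)\times\T(p,m,q),\qquad
2n=\lceil p/2\rceil+m+\lceil q/2\rceil,
\]
where $\T(p,m,q)$ is a set of pairs of flagged skew tableaux. For general
parameters even the resulting count appears to be new. For $q=0$ it is a
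two-parameter product formula with VSASMs at one end and OSASMs at the other
(Corollary~\ref{cor:product}). We were led to these domains by Cantini and
Sportiello \cite{CS}, who proved that the link pattern counts on their dihedral
domains, which have no walls, are proportional to a universal vector.

The word ``explicit'' has a precise meaning here. We construct a graph that is a
disjoint union of paths and cycles, whose vertices are words of polynomial length,
and in which neighbours can be computed in polynomial time. Each path joins an
object to its image. The paths may be exponentially long, and the intermediate
objects carry signs, as they do in \cite{FK1,FK2}.

That computational proofs should be convertible into bijections is a suggestion of
Zeilberger, reported in \cite{FK1}. To carry it out we give a new proof that needs
no roots of unity, no Pfaffians and no division by integers. Its main ingredient
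is Proposition~\ref{prop:exchange}, which trades a vertical wall for a diagonal
one in an arbitrary strip.

In Section~\ref{sec:model} we define walled ASMs and their weights, and in
Section~\ref{sec:links} we set up the calculus of signed sets.
Section~\ref{sec:os} deals with the diagonal wall and Section~\ref{sec:u} with the
exchange of walls. Walled ASMs are factorized in Section~\ref{sec:walled}, and
VSASMs are treated in Section~\ref{sec:vs}. Section~\ref{sec:rem} lists what
remains open. Some facts about determinants are deferred to Appendix~\ref{app}.

\section{ASMs and the Six Vertex Model}\label{sec:model}

We consider arrays with entries in $\{0,\pm1\}$ whose columns are aligned at the
top and whose rows are aligned at the right. Such an array is \emph{alternating}
if all partial column sums, taken from the top, and all partial row sums, taken
from the right, lie in $\{0,1\}$. Writing these partial sums on the edges between
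the cells gives a configuration of the six-vertex model.

\subsection{Walled ASMs}
Let $p,m,q\ge0$. A \emph{walled ASM of type $(p,m,q)$} is an alternating array on
the cells $(i,j)$ with $-p<i\le m$, $1\le j\le m+q$ and $i<j$ that satisfies three
conditions.
\begin{enumerate}
\item The top $p$ rows have sums $1,0,1,0,\ldots$, read from the top.
\item The last $q$ columns have sums $1,0,1,0,\ldots$, read from the right.
\item For $1\le k\le m$, the sums of row $k$ and of column $k$ add up to $1$.
\end{enumerate}
We call the union of row $k$ and column $k$ the $k$-th \emph{hook}. An example of
type $(2,2,2)$ is
\[
\begin{matrix}
0&1&0&0\\ 0&-1&1&0\\ &1&-1&1\\ &&0&0
\end{matrix}\ .
\]
Throughout the paper we put
\[
r=\lceil p/2\rceil,\qquad s=\lceil q/2\rceil,\qquad n=(r+s+m)/2.
\]
Summing by rows and by columns shows that the entries add up to $n$, that rows
$1,\ldots,m$ contribute $n-r$, and that columns $1,\ldots,m$ contribute $n-s$. We
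therefore assume that $n$ is a positive integer with $n\ge r,s$. The classical
cases are as follows.
\begin{itemize}
\item Type $(0,2n,0)$ consists of the strict upper triangles of the OSASMs of
order $2n$.
\item In type $(2n,n,0)$ all columns have sum $1$, so the lowest non-zero row
contains no $-1$. As the rows $i\ge0$ have sum $0$, they vanish. What remains is
the part of a VSASM of order $2n+1$ in rows $2,\ldots,2n$ and to the right of the
central column.
\item Types $(2n,0,2n)$, $(2n-1,0,2n-1)$ and $(2n-1,0,2n)$ consist of the top
right quadrants, without the axes and the forced outer lines, of the VHSASMs of
order $4n+3$, the VHSASMs of order $4n+1$ and the $(4n+1)\times(4n+3)$ VHPASMs.
\end{itemize}

\subsection{Weights}
Set
\[
E(u,v)=u+v-1,\qquad F(u,v)=u+v-uv,\qquad N(u)=1-u+u^2.
\]
Each row and each column carries a parameter. Consider a cell with row parameter
$u$ and column parameter $v$. It has weight $1$ if its entry is $1$, and weight
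$N(u)N(v)$ if its entry is $-1$. A zero has weight $E(u,v)$ if the sum of the
entries above it equals the sum of the entries to its right, and weight $F(u,v)$
otherwise. The weight of an array is the product over its cells. These are the
usual weights at the ice point \cite{Kup02}, reparametrized so that they have
integer coefficients. They are invariant under reflection in the antidiagonal, and
they all equal $1$ at $u=v=1$.

Let two adjacent rows with parameters $u$ (upper) and $u'$ (lower) cross a column
with parameter $v$. Suppose that the partial column sum is $a$ above the two cells
and $b$ below them. Let $L^{ab}_{u,u'}$ be the $4\times4$ matrix of the weights of
the two cells. Its rows are indexed by the pair of partial row sums on their
right, and its columns by the pair on their left, both in the order
$00,10,01,11$. With $g=1-u+uu'$ and $h=u'-u$, let
\[
R=R(u,u')=\begin{pmatrix}
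g&0&0&0\\ 0&N(u)&h&0\\ 0&h&N(u')&0\\ 0&0&0&g
\end{pmatrix}.
\]

\begin{lem}[Yang--Baxter equation]\label{lem:ybe}
We have $L^{ab}_{u,u'}\,R=R\,L^{ab}_{u',u}$ for all $a,b\in\{0,1\}$.
\end{lem}

\begin{proof}
Write $E,F,N$ for $E(u,v),F(u,v),N(u)$, use primes when $u$ is replaced by $u'$,
and let $V=N(v)$. The matrices $L^{00},L^{11},L^{01},L^{10}$ for $(u,u')$ are
\begin{gather*}
\begin{pmatrix}EE'&0&0&0\\0&FE'&0&0\\0&N'V&EF'&0\\0&0&0&FF'\end{pmatrix},\qquad
\begin{pmatrix}FF'&0&0&0\\0&EF'&NV&0\\0&0&FE'&0\\0&0&0&EE'\end{pmatrix},\\
\begin{pmatrix}0&F'&E&0\\0&0&0&F\\0&0&0&E'\\0&0&0&0\end{pmatrix},\qquad
V\begin{pmatrix}0&0&0&0\\NE'&0&0&0\\N'F&0&0&0\\0&N'E&NF'&0\end{pmatrix}.
\end{gather*}
Every entry of the assertion is trivial or a multiple of one of the identities
$NF'+hE=gF$, $\,N'E+hF'=gE'$ and $FE'-F'E=hV$, which follow by expanding.
\end{proof}

The lemma also applies to two adjacent columns crossing a row, with $u$ the
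parameter of the right column.

\section{Signed Sets and Links}\label{sec:links}

A \emph{signed set} is a finite set in which each element has a weight of the form
$\pm\mu$, with $\mu$ a Laurent monomial. Sums are disjoint unions, products are
Cartesian products, and $-S$ is $S$ with all signs reversed. An algebraic
expression stands for the signed set of the terms of its full expansion, without
any cancellation. A determinant stands for its Leibniz expansion. For example, an
element of a partition function is an array together with a choice of one term
from the weight of each cell.

A \emph{link} between $S$ and $T$ consists of a signed set $X$ and an involution
on $S-T+X-X$ that pairs elements of opposite weights. We write $S\sim T$ to say
that we have constructed a link. This is a variant of the sijections of
\cite{FK1} in which the involution principle is postponed to the very end.

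\begin{lem}[\cite{GM}]\label{lem:gm}
If all signs in $S$ and $T$ are positive, then a link gives a weight-preserving
bijection $S\to T$.
\end{lem}

\begin{proof}
Start at an element of $S$ and apply the involution. Whenever the result lies in
$X$ or $-X$, pass to its twin in the other copy and apply the involution again.
This traces a path in a graph of maximum degree $2$ whose endpoints are the
elements of $S$ and $-T$. Every step negates the weight and the number of steps is
odd, so the path ends in $-T$. The procedure is reversible.
\end{proof}

We build links by the following rules.
\begin{enumerate}
\item[(R1)] Weight-preserving bijections and sign-reversing involutions are links
with $X=\emptyset$. This covers the regrouping of sums and products, telescoping
sums, and determinants with two equal rows or columns. It also covers identities
with a bounded number of terms, such as Lemma~\ref{lem:ybe}, where we pair equal
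monomials in a fixed order.
\item[(R2)] Links can be added, and multiplied by a signed set. Links $S\sim T$
and $T\sim U$ give a link $S\sim U$, by adjoining $T$ to the two auxiliary sets.
\item[(R3)] Choose a signed set $\varphi(\mu)$ for each monomial $\mu$, and
replace every element of weight $\pm\mu$ by a copy of $\pm\varphi(\mu)$. This
takes links to links.
\end{enumerate}
Rule (R2) makes row and column operations on determinants available. Rule (R3)
includes substitution and the extraction of coefficients. It also lets us
\emph{trim} a link, that is, discard all elements whose exponent vectors lie
outside a given box. We always trim to the smallest box that contains the exponent
vectors of $S$ and $T$.

Call a Laurent polynomial \emph{cancellable} if it has the form $\pm\mu(1-Q)$,
where all terms of $Q$ have positive degree for some assignment of integer degrees
to the variables. For instance, $2-x$ is cancellable, and so is every non-zero
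Laurent polynomial whose coefficients are $0$ or $\pm1$.

\begin{lem}\label{lem:cancel}
If $C$ is cancellable and $CD\sim0$, then $D\sim0$.
\end{lem}

\begin{proof}
We have $D\sim QD$, and hence $D\sim QD\sim Q^2D\sim\cdots\sim Q^kD$. For large
$k$, no exponent vector of $Q^kD$ lies in the box of $D$. Trim to this box.
\end{proof}

In view of this lemma we allow cancellable denominators, with the understanding
that they are cleared. In particular we may substitute a fraction $a/b$ for a
variable. We say that a signed set \emph{vanishes} at $z=a/b$ if it is linked to
$0$ after this substitution.

\begin{lem}\label{lem:interp}
Let all exponents of $z$ in $P$ lie in $[0,d]$. Suppose that $P$ vanishes at
$d+1$ points $a_0/b_0,\ldots,a_d/b_d$ that do not involve $z$, and that all $b_i$
and all $a_ib_j-a_jb_i$ with $i\ne j$ are cancellable. Then $P\sim0$.
\end{lem}

\begin{proof}
Let $P_0$ and $P_1$ be obtained from $P$ by the replacements
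\[
z^k\mapsto a_0^kb_0^{d-k}\qquad\text{and}\qquad
z^k\mapsto b_0^{d-k}\sum_{i=0}^{k-1}(b_0z)^ia_0^{k-1-i}.
\]
Telescoping gives $b_0^dP-P_0\sim(b_0z-a_0)P_1$, and $P_0\sim0$ by assumption. By
Lemma~\ref{lem:cancel}, $P_1$ vanishes at the other $d$ points. By induction on
$d$ we have $P_1\sim0$, the set $P_1$ being empty if $d=0$. Now cancel $b_0^d$.
\end{proof}

We call a family of links \emph{explicit} if the elements of $S$, $T$ and $X$ are
words whose length is polynomial in $n$, and the involution can be computed in
polynomial time. All links in this paper are explicit, for the following reason.
Each one is derived from (R1) by (R2) and (R3), and the derivation has polynomial
depth: every induction lowers $n$, $r$, a degree, an exponent, or the number of
factors or cells that remain to be treated. Because of trimming, all exponents
stay polynomially bounded, and so does $k$ in Lemma~\ref{lem:cancel}. An element
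of the final link consists of one branch of the derivation tree and, at each node
on it, the index of a summand and the terms chosen from the multipliers and from
the sets $\varphi(\mu)$. This is a polynomial amount of data. Its partner is found
by descending along that single branch and applying the elementary involution at
its end.

\section{Off-Diagonally Symmetric ASMs}\label{sec:os}

We need the top $r$ rows of an OSASM as an object in their own right. Let
$r,M\ge0$ and $\sigma\in\{0,1\}^M$. Consider the alternating arrays on the cells
$(i,j)$ with $1\le i\le r$ and $i<j\le r+M$ in which the hooks $1,\ldots,r$ have
sum $1$ and column $r+k$ has sum $\sigma_k$. Give the $i$-th hook the parameter
$x_i$ and column $r+k$ the parameter $v_k$, and let
\[
\Omega_\sigma(x_1,\ldots,x_r;v_1,\ldots,v_M)
\]
be the total weight. For $M=0$ and $r=2n$ this is the partition function
$O_n(x_1,\ldots,x_{2n})$ of OSASMs. A hook has $r+M-1$ cells and one more $1$ than
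it has $-1$'s, so the exponents of each $x_i$ lie in $[0,r+M-2]$. We put
\[
\Phi(x,z)=z+x(1-x)(1-z)^2\sim F(x,z)F(1-x,z).
\]
Note that $z^2\Phi(x,1/z)\sim\Phi(x,z)$ and $\Phi(x,1-1/x)\sim0$.

The next lemma is the standard argument of Korepin \cite{Kor} and Kuperberg
\cite{Kup02}, read as a construction of links.

\begin{lem}\label{lem:omega}
\textup{(a)} $\Omega_\sigma$ is linked to each of its images under a permutation
of $x_1,\ldots,x_r$.

\textup{(b)} At $v_M=1-x_1$ we have
\[
\Omega_\sigma\sim\sigma_M\prod_{i=2}^r\Phi(x_1,x_i)\prod_{k=1}^{M-1}F(x_1,v_k)\cdot
\Omega_{\sigma_1\ldots\sigma_{M-1}}(x_2,\ldots,x_r;v_1,\ldots,v_{M-1}).
\]

\textup{(c)} $O_n(x,1-x,z_3,\ldots,z_{2n})\sim
\prod_{k=3}^{2n}\Phi(x,z_k)\cdot O_{n-1}(z_3,\ldots,z_{2n})$.
\end{lem}

\begin{proof}
(a) Let $u=x_{j+1}$ and $u'=x_j$. Fix all entries outside the hooks $j$ and $j+1$,
together with the partial sums on both sides of this pair of hooks. The two hooks
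then contribute
\[
e^T\,C_{u,u'}\,K\,(P_{u',u})^T e .
\]
Here $e$ is the basis vector $00$, and $C$ and $P$ are products of matrices $L$,
taken along the two columns and along the two rows. The matrix $K$ accounts for
the cell $(j,j+1)$ and the two hook conditions:
\[
K=\begin{pmatrix}
1&0&0&F(u,u')\\ 0&E(u,u')&0&0\\ 0&0&E(u,u')&0\\ F(u,u')&0&0&N(u)N(u')
\end{pmatrix}.
\]
It is symmetric in $u,u'$ and commutes with $R$. Also $R^T=R$ and $Re=ge$.
Applying Lemma~\ref{lem:ybe} to one factor after another, we get
\[
g\,e^TC_{u',u}K(P_{u,u'})^Te\sim e^TC_{u,u'}\,R\,K(P_{u,u'})^Te
\sim g\,e^TC_{u,u'}K(P_{u',u})^Te .
\]
Now cancel $g$.

(b) A zero in the top right cell has weight $E(x_1,1-x_1)\sim0$. If that cell
contains $1$, the other entries of the top row and of the last column are zeros of
weight $F$. Removing this row and column gives the claim.

(c) Use (a) to move $1-x$ to the last hook, and argue as in (b).
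\end{proof}

The following symmetry is not visible in the lattice. As an identity of
polynomials it follows from the character formula in \cite{Oka,RS}.

\begin{lem}\label{lem:pal}
The signed set $\widetilde O_n=\prod_{k=1}^{2n}z_k^{1-n}\cdot
O_n(z_1,\ldots,z_{2n})$ is linked to its image under $z_k\mapsto1/z_k$, for
each~$k$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:omega}(a) we may take $k=1$. Since $O_1=1$, let $n\ge2$, and put
\[
D=O_n(z_1,z_2,\ldots,z_{2n})-z_1^{2n-2}\,O_n(1/z_1,z_2,\ldots,z_{2n}).
\]
By Lemma~\ref{lem:omega}(a) and (c), the symmetry of $\Phi$ and induction, $D$
vanishes when $z_i+z_j=1$ for distinct $i,j\ge2$.

Let $D'$ be $D$ at $z_2=1-z_1$. It has degree at most $2n-2$ in $z_3$. By what we
have just seen, it vanishes at $z_3=1-z_j$ for $j\ge4$ and at $z_3=z_1$. It also
vanishes at $z_3=1-1/z_1$. Indeed, Lemma~\ref{lem:omega}(c) for the pair $z_1,z_2$
gives the first term a factor $\Phi(z_1,1-1/z_1)\sim0$, and for the pair
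$1/z_1,z_3$ it gives the second term a factor $\Phi(1/z_1,1-z_1)\sim0$. These are
$2n-1$ points, and their differences have coefficients $\pm1$. Hence $D'\sim0$ by
Lemma~\ref{lem:interp}.

Thus $D$ vanishes at the $2n-1$ points $z_2=1-z_j$ with $j\ne2$. A second
application of Lemma~\ref{lem:interp} gives $D\sim0$.
\end{proof}

\section{Exchanging a Vertical Wall for a Diagonal Wall}\label{sec:u}

Fix $\eta\in\{0,1\}$ and $\sigma\in\{0,1\}^M$. Consider the alternating
$2r\times M$ arrays with column sums $\sigma$ in which rows $2i-1$ and $2i$ have
sums $(1,0)$ or $(0,1)$, for each $i$. Give these two rows the parameters $x_i$
and $1/x_i$, and give column $k$ the parameter $v_k$. Multiply the weight by
\[
\kappa_{10}(x_i)=x_i(1-\eta x_i)\qquad\text{or}\qquad
\kappa_{01}(x_i)=1-x_i+\eta x_i,
\]
according to the two row sums. These factors are the weights of the U-turns at the
wall. Let $U_\sigma(x;v)$ be the total weight. At $x_i=1$ the factors are $1-\eta$
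and $\eta$, so only the row sums $(1-\eta,\eta)$ survive.

\begin{lem}\label{lem:u}
Write $x=x_1$.

\textup{(a)} The exponents of $x$ in $U_\sigma$ lie in $[1-M,M+1]$.

\textup{(b)} $(2-x)\,x^3\,U_\sigma(1/x,x_2,\ldots;v)\sim
(2x-1)\,U_\sigma(x,x_2,\ldots;v)$.

\textup{(c)} At $v_M=1-x$ we have
\begin{multline*}
U_\sigma\sim\sigma_M\,x(1-\eta x)(2-x)\prod_{k=1}^{M-1}F(x,v_k)E(1/x,v_k)
\prod_{i=2}^r\frac{\Phi(x,x_i)}{x_i}\\
\times U_{\sigma_1\ldots\sigma_{M-1}}(x_2,\ldots,x_r;v_1,\ldots,v_{M-1}).
\end{multline*}
\end{lem}

\begin{proof}
(a) A row has degree at most $M-1$ in its parameter if its sum is $1$, and at most
$M$ if its sum is $0$.

(b) Fix the partial column sums below the second row. Let $w(x)=(w_{10},w_{01})$
be the weights of the top two rows for the two choices of row sums. These rows
contribute $w(x)\kappa(x)$, where $\kappa=(\kappa_{10},\kappa_{01})^T$. For
$(u,u')=(x,1/x)$ we have $g=2-x$. Lemma~\ref{lem:ybe} therefore gives
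$(2-x)\,w(1/x)\sim w(x)R'$, where $R'$ is the central block of $R(x,1/x)$. It
remains to check that
\[
R'\kappa(1/x)=\begin{pmatrix}N(x)&1/x-x\\ 1/x-x&N(x)/x^2\end{pmatrix}\kappa(1/x)
=\frac{2x-1}{x^3}\,\kappa(x).
\]
This holds for each of the two vectors in
$\kappa(x)=(x,1-x)^T-\eta\,(x^2,-x)^T$.

(c) As before, only arrays with a $1$ in the top right cell remain. The last
column contains no $-1$, so the rest of that column and the whole second row are
zero. The last cell of the second row has weight $F(1/x,1-x)\sim2-x$. The last
cells of rows $2i-1$ and $2i$ contribute
$F(x_i,1-x)F(1/x_i,1-x)\sim\Phi(x,x_i)/x_i$.
\end{proof}

We use the notation
\[
\xi(x)=x-2+1/x,\qquad \Delta(w)=\prod_{i<j}(w_j-w_i).
\]
Define an operator $\partial$ by (R3), setting
\[
\partial x^{-\ell}=x^{1-\ell}+x^{3-\ell}+\cdots+x^{\ell-1},\qquad
\partial x^{\ell}=-\partial x^{-\ell}\qquad(\ell\ge0).
\]
Then $\partial f$ is invariant under $x\mapsto1/x$, and
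\begin{equation}\label{eq:partial}
(1/x-x)\,\partial f\sim f(x)-f(1/x).
\end{equation}
By \eqref{eq:partial} and Lemma~\ref{lem:cancel}, a factor that is linked to its
image under $x\mapsto1/x$ can be pulled out of $\partial$. We write $\partial_x$
for the product of the operators $\partial$ in $x_1,\ldots,x_r$.

Sums over inversions of the parameters are a familiar tool for lattices with
U-turns; see, for example, \cite{WZ}. The point of the next result is that the
summand is a lattice with a diagonal wall.

\begin{prop}\label{prop:exchange}
For all $r,M\ge0$ and all $\sigma\in\{0,1\}^M$,
\[
\Delta(\xi(x))\,U_\sigma(x;v)\sim\prod_{i=1}^rx_i(2-x_i)\cdot
\partial_x\bigg[\Delta(1/x)\prod_{i=1}^r\Big((1-\eta x_i)\prod_{k=1}^ME(1/x_i,v_k)\Big)
\,\Omega_\sigma(x;v)\bigg].
\]
\end{prop}

\begin{proof}
We use induction on $r$. For $r=0$ both sides are $1$ if $\sigma=0$ and empty
otherwise. Let $r\ge1$, let $B$ be the expression in square brackets, and let
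$D_\sigma$ be the left side minus the right side. By \eqref{eq:partial},
\begin{equation}\label{eq:sum}
\prod_{i=1}^r(1/x_i-x_i)\cdot\partial_xB\sim
\sum_{\varepsilon\in\{\pm1\}^r}\varepsilon_1\cdots\varepsilon_r\,
B(x_1^{\varepsilon_1},\ldots,x_r^{\varepsilon_r}).
\end{equation}

The exponents of $x_1$ in $B$ have absolute value at most $M+r-1$. Together with
Lemma~\ref{lem:u}(a), this shows that the exponents of $x_1$ in $D_\sigma$ lie in
$[2-M-r,\,M+r]$. So it suffices to show that $x_1^{M+r-2}D_\sigma$ vanishes at the
$2M+2r-1$ points
\[
0,\qquad x_i,\ \frac1{x_i}\quad(2\le i\le r),\qquad
1-v_k,\ \frac1{1-v_k}\quad(1\le k\le M).
\]
These points satisfy the hypothesis of Lemma~\ref{lem:interp}. The polynomials to
be cancelled have coefficients $\pm1$, except for $v_k^2-2v_k$, which is
cancellable too.

The right side of the proposition is $x_1(2-x_1)$ times a set that is invariant
under $x_1\mapsto1/x_1$. With Lemma~\ref{lem:u}(b) this gives
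\begin{equation}\label{eq:refl}
(2-x_1)\,x_1^3\,D_\sigma(1/x_1)\sim(2x_1-1)\,D_\sigma(x_1).
\end{equation}

{\bf Case 1:} $x_1=0$. Take the coefficient of $x_1^{2-M-r}$ in \eqref{eq:refl}.
On the left it is empty, so the lowest coefficient of $D_\sigma$ is linked to $0$.

{\bf Case 2:} $x_1=x_i$. The left side of the proposition vanishes because of
$\Delta(\xi(x))$. In \eqref{eq:sum}, the terms with $\varepsilon_1=\varepsilon_i$
vanish because of $\Delta(1/x)$. The other terms cancel in pairs, since $B$ is
antisymmetric by Lemma~\ref{lem:omega}(a).

{\bf Case 3:} $x_1=1-v_M$. Equivalently, put $v_M=1-x_1$. The terms of
\eqref{eq:sum} with $\varepsilon_1=-1$ contain $E(x_1,1-x_1)\sim0$. To the others
we apply Lemma~\ref{lem:omega}(b). We have $E(1/x_1,1-x_1)\sim1/x_1-x_1$. For
$i\ge2$, the factors that involve both $x_1$ and $y=x_i^{\varepsilon_i}$ are
\[
E(1/y,1-x_1)\Big(\frac1y-\frac1{x_1}\Big)\Phi(x_1,y)\sim
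\big(\xi(x_i)-\xi(x_1)\big)\frac{\Phi(x_1,x_i)}{x_i},
\]
and the right side does not depend on $\varepsilon_i$. Hence the right side of the
proposition is linked to its analogue for $(r-1,M-1)$, multiplied by
\[
\sigma_M\,x_1(1-\eta x_1)(2-x_1)\prod_{k=1}^{M-1}F(x_1,v_k)E(1/x_1,v_k)
\prod_{i=2}^r\big(\xi(x_i)-\xi(x_1)\big)\frac{\Phi(x_1,x_i)}{x_i}.
\]
By Lemma~\ref{lem:u}(c) the same holds for the left side. The induction hypothesis
finishes this case.

{\bf Case 4:} $x_1=1-v_k$ with $k<M$. Apply Lemma~\ref{lem:ybe} along the columns
with parameters $u=v_{k+1}$ and $u'=v_k$, in $U$ and in $\Omega$ alike. The other
factors of $B$ are symmetric in the $v$'s, so we obtain
\[
g\,D_\tau(\ldots,v_{k+1},v_k,\ldots)\sim
\sum_\sigma D_\sigma(\ldots,v_k,v_{k+1},\ldots)\,R_{\sigma\tau},
\]
where $R$ acts on the positions $k+1$ and $k$. At $v_{k+1}=1-x_1$ the factor
$g=x_1+v_k-x_1v_k$ is cancellable. So if all $D_\sigma$ vanish when the parameter
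in position $k+1$ is $1-x_1$, then they all vanish when the parameter in position
$k$ is $1-x_1$. Descend from Case 3.

{\bf Case 5:} $x_1=1/x_i$ and $x_1=1/(1-v_k)$. These follow from \eqref{eq:refl}
and Cases 2--4, because the numerators $2-x_i$ and $1+v_k$ of $2x_1-1$ are
cancellable.
\end{proof}

\section{Walled ASMs}\label{sec:walled}

Let $\delta_k=(k,k-1,\ldots,1)$. We define $\T(p,m,q)$ to be the set of pairs
$(S,T)$ of semistandard tableaux with the following properties.
\begin{enumerate}
\item $S$ has shape $\delta_{\lfloor p/2\rfloor}/\lambda$ and $T$ has shape
$\delta_{\lfloor q/2\rfloor}/\lambda$, for a common partition $\lambda$.
\item The entries in row $k$ of $S$ are at most $n-r+k$, and those in row $k$ of
$T$ are at most $n-s+k$.
\end{enumerate}
For a given $\lambda$, let $\mathcal S_\lambda$ and $\mathcal T_\lambda$ be the
sets of possible $S$ and $T$.

Put $\eta=2r-p$ and $\theta=2s-q$. If $\eta=1$ we add a zero row on top of each
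walled ASM, and if $\theta=1$ we add a zero column on the right. A top row or last
column with sum $0$ is necessarily zero, so nothing is lost. The top $2r$ rows now
form $r$ pairs with sums $(1-\eta,\eta)$, and similarly for the last $2s$ columns.

We weight the pairs of rows as in Section~\ref{sec:u}, with $\eta$ and parameters
$x_1,\ldots,x_r$, allowing both choices of sums. We weight the pairs of columns in
the reflected way, with $\theta$ and parameters $y_1,\ldots,y_s$. The hooks get
the parameter $1$. Let $Z(x;y)$ be the partition function, so that
$Z(1;1)\sim\W(p,m,q)$. Let $Z'(x;y)$ be the corresponding partition function of
type $(0,r+m,q)$ with hook parameters $x_1,\ldots,x_r,1,\ldots,1$. Write
\[
\alpha_i=1/x_i-1,\qquad \beta_j=1-y_j .
\]

We first remove the vertical wall. Set $y=1$ and cut the array below its top $2r$
rows. This gives $Z=\sum_\sigma U_\sigma C_\sigma$, where $M=m+2s$ and $C_\sigma$
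does not involve $x$. With the same $C_\sigma$ we have
$Z'=\sum_\sigma\Omega_\sigma C_\sigma$. Since $E(1/x,1)\sim1/x$ and
$1-\eta x\sim x^\eta(1/x-1)^\eta$, Proposition~\ref{prop:exchange} yields
\begin{equation}\label{eq:first}
\Delta(\xi(x))\,Z(x;1)\sim\prod_{i=1}^rx_i(2-x_i)\cdot\partial_x\bigg[
\prod_{i=1}^rx_i^{\eta-m-2s}\alpha_i^{\eta}\cdot\Delta(\alpha)\,Z'(x;1)\bigg].
\end{equation}

Next we reflect $Z'$ in the antidiagonal and remove the other wall in the same
way. Now $M=r+m$, and the array that appears is the upper triangle of an OSASM of
order $r+m+s=2n$. By Lemma~\ref{lem:omega}(a) the order of its parameters is
immaterial, and we get
\begin{multline*}
\Delta(\xi(y))\,Z'(x;y)\sim\prod_{j=1}^sy_j(2-y_j)\\
\times\partial_y\bigg[\Delta(1/y)\prod_{j=1}^s\Big(\beta_j^\theta\,y_j^{-m}
\prod_{i=1}^rE(1/y_j,x_i)\Big)\,O_n(x,y,1,\ldots,1)\bigg].
\end{multline*}
We have
\[
E(1/y_j,x_i)\sim\frac{x_i}{y_j}(1+\alpha_i\beta_j),\qquad
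\Delta(1/y)\sim\Delta(\beta)\prod_{j=1}^sy_j^{1-s}.
\]
By Lemma~\ref{lem:pal}, $\widetilde O_n$ can be pulled out of $\partial_y$. The
exponent of $y_j$ left inside is $(1-s)-m-r+(n-1)=-n$. After multiplying by
$\Delta(\alpha)$ we find
\begin{multline}\label{eq:second}
\Delta(\xi(y))\,\Delta(\alpha)\,Z'(x;y)\sim
\prod_{j=1}^sy_j(2-y_j)\prod_{i=1}^rx_i^{n+s-1}\cdot\widetilde O_n(x,y,1,\ldots,1)\\
\times\partial_y\bigg[\prod_{j=1}^sy_j^{-n}\beta_j^\theta\cdot
\Delta(\alpha)\Delta(\beta)\prod_{i,j}(1+\alpha_i\beta_j)\bigg].
\end{multline}

For a partition $\lambda$ with at most $s$ rows and at most $r$ columns, let
$c_k=\lambda'_{r+1-k}+k-1$ and $d_k=\lambda_{s+1-k}+k-1$. The dual Cauchy identity
\eqref{eq:cauchy} turns the bracket in \eqref{eq:second} into
\[
\sum_\lambda\det_{1\le i,k\le r}\big(\alpha_i^{c_k}\big)
\det_{1\le j,k\le s}\big(y_j^{-n}\beta_j^{\theta+d_k}\big).
\]
Lemmas~\ref{lem:special} and \ref{lem:tableaux} allow us to cancel
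$\Delta(\xi(y))$ and to put $y=1$. The result is
\[
\Delta(\alpha)\,Z'(x;1)\sim\prod_{i=1}^rx_i^{n+s-1}\cdot\widetilde O_n(x,1,\ldots,1)
\sum_\lambda\det\big(\alpha_i^{c_k}\big)\,\mathcal T_\lambda .
\]
We insert this in \eqref{eq:first} and pull $\widetilde O_n$ out of $\partial_x$.
Since $m+s=2n-r$, we obtain
\[
\Delta(\xi(x))\,Z(x;1)\sim\prod_{i=1}^rx_i(2-x_i)\cdot\widetilde O_n(x,1,\ldots,1)\cdot
\partial_x\bigg[\sum_\lambda\mathcal T_\lambda
\det\big(x_i^{-(n-r+1-\eta)}\alpha_i^{\eta+c_k}\big)\bigg].
\]
The same two lemmas now give
$Z(1;1)\sim O_n(1,\ldots,1)\sum_\lambda\mathcal S_\lambda\mathcal T_\lambda$. Both
sides are linked to ordinary sets, so Lemma~\ref{lem:gm} applies, and we have the
following theorem.

\begin{theo}\label{thm:main}
Let $p,m,q\ge0$, and suppose that $n=(\lceil p/2\rceil+m+\lceil q/2\rceil)/2$ is a
positive integer with $n\ge\lceil p/2\rceil$ and $n\ge\lceil q/2\rceil$. Then
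there is an explicit link, and hence a bijection, between
\[
\W(p,m,q)\qquad\text{and}\qquad\OS(2n)\times\T(p,m,q).
\]
\end{theo}

For example, $\T(2,2,2)$ has $2\cdot2+1=5$ elements, and there are $3\cdot5=15$
walled ASMs of this type. For $m=0$ the theorem explains bijectively why the
numbers of VHSASMs and VHPASMs are divisible by \eqref{eq:count}. When $n=2$ it
gives the values $3\cdot11$, $3\cdot2$ and $3\cdot3$ for the three types listed in
Section~\ref{sec:model}.

If $q=0$, then $\lambda$ is empty. Put $b=n-r$ and replace each entry $a$ in row
$k$ of $S$ by $b+k-a$. This gives an arbitrary plane partition of shape
$\delta_{\lfloor p/2\rfloor}$ with entries in $[0,b]$. Proctor \cite{Pro} showed
that there are $\prod_{1\le i\le j\le k}(2b+i+j)/(i+j)$ such plane partitions of
shape $\delta_k$. With Kuperberg's count \eqref{eq:count} we get the following.

\begin{cor}\label{cor:product}
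For $r,b\ge0$ and $n=r+b\ge1$,
\[
|\W(2r,r+2b,0)|=\prod_{1\le i\le j\le r}\frac{2b+i+j}{i+j}\;
\prod_{i=1}^n\frac{(6i-2)!}{(2n+2i)!}.
\]
The case $r=0$ counts OSASMs, and the case $b=0$ counts VSASMs.
\end{cor}

\section{Vertically Symmetric ASMs}\label{sec:vs}

The set $\T(2n,n,0)$ has a single element, so Theorem~\ref{thm:main} already gives
a bijection between VSASMs and OSASMs. We now keep track of the statistics. Let
$\mathcal O_i$, $\mathcal C_i$ and $\mathcal V_i$ be the sets counted by
$\ao(2n,i)$, $\avc(2n+1,i)$ and $\av(2n+1,i)$.

We take the type $(2n,n,0)$, so that $r=m=n$ and $\eta=0$. Give the last hook the
parameter $z$ and the other hooks the parameter $1$, and let $Y(x;z)$ be the
partition function. Proposition~\ref{prop:exchange} with $M=n$,
Lemma~\ref{lem:pal} and the Vandermonde determinant give
\[
\Delta(\xi(x))\,Y\sim\prod_{i=1}^nx_i^{2-n}(2-x_i)\cdot O_n(x,1,\ldots,1,z)\cdot
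\partial_x\det_{1\le i,j\le n}\big(x_i^{-j}+(z-1)x_i^{1-j}\big).
\]
Since $\partial 1=0$, column operations reduce the last factor to
$\det(\partial x_i^{-j})$. By \eqref{eq:cheb}, $\partial x^{-j}$ is linked to a
monic polynomial of degree $j-1$ in $\xi(x)$, so this determinant is linked to
$\Delta(\xi(x))$. Cancelling it, we obtain
\begin{equation}\label{eq:Y}
Y(x;z)\sim\prod_{i=1}^nx_i^{2-n}(2-x_i)\cdot O_n(x_1,\ldots,x_n,1,\ldots,1,z).
\end{equation}

We have $E(t,1)\sim t$ and $F(t,1)\sim1$. Reading the first row of an OSASM
therefore gives $O_n(t,1,\ldots,1)\sim\sum_i\mathcal O_i\,t^{2n-i}$, and by
Lemma~\ref{lem:pal},
\begin{equation}\label{eq:Ot}
O_n(t,1,\ldots,1)\sim\sum_{i=2}^{2n}\mathcal O_i\,t^{i-2}.
\end{equation}

{\bf The first column.} Put $x=1$ in \eqref{eq:Y}. The last column of the array
contains a single $1$. Each zero above it contributes $z$, and each zero below it
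contributes $1$. The array starts in the second row of the VSASM, and the first
and last columns of a VSASM agree. Hence
$Y(1;z)\sim\sum_i\mathcal C_i\,z^{i-2}$. Comparing coefficients with
\eqref{eq:Ot} gives $\mathcal C_i\sim\mathcal O_i$.

{\bf The second row.} Put $x_1=t$ and $x_2=\cdots=x_n=z=1$. Exactly one partial
column sum equals $1$ below the top two rows of the array, say in column $k$. Let
$\mathcal M_k$ be the set of the possible fillings of the remaining rows. By
Proposition~\ref{prop:exchange} with $r=1$, the top two rows have total weight
\[
t(2-t)\,\partial\big(t^{-n}\,t^{n-k}\big)=t(2-t)\,\partial t^{-k}.
\]
We cancel $t(2-t)$ in \eqref{eq:Y}, use \eqref{eq:Ot} and multiply by $1+t$. This
gives
\[
\sum_{k=1}^n\mathcal M_k\,\big(t^{1-k}+t^{2-k}+\cdots+t^{k}\big)\sim
(1+t)\sum_{j=2}^{2n}\mathcal O_j\,t^{j-n-1}.
\]
For $1\le i\le n$, the coefficient of $t^{i-n}$ reads
\[
\sum_{k\ge n+1-i}\mathcal M_k\sim\mathcal O_i+\mathcal O_{i+1}.
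\]
A VSASM lies in $\mathcal V_i$ if and only if the top row of its array has its $1$
in column $n+1-i$. The next row is then either zero, or it has a $-1$ in this
column and a $1$ in a column further to the right. So $k$ takes each value
$k\ge n+1-i$ for exactly one choice of that row, and the left side is in bijection
with $\mathcal V_i$. By Lemma~\ref{lem:gm} we have proved the following result.

\begin{theo}\label{thm:vs}
Let $n\ge1$. There are explicit links, and hence bijections,
\begin{enumerate}
\item between VSASMs of order $2n+1$ whose first column has its $1$ in row $i$,
and OSASMs of order $2n$ whose first row has its $1$ in column $i$, for every $i$;
\item between $\mathcal V_i$ and $\mathcal O_i\sqcup\mathcal O_{i+1}$, and between
$\mathcal V_i$ and $\mathcal C_i\sqcup\mathcal C_{i+1}$, for $1\le i\le n$.
\end{enumerate}
These prove \eqref{eq:KY}, \eqref{eq:FS1} and \eqref{eq:FS2} bijectively.
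\end{theo}

\begin{rem}
Equation \eqref{eq:Ot} also gives a bijection between $\mathcal O_i$ and
$\mathcal O_{2n+2-i}$. Kumari \cite{Kum} gives an algebraic proof of a symmetry
property of even order OSASMs conjectured by Behrend, Fischer and Koutschan, and
announces combinatorial proofs in joint work with Fischer.
\end{rem}

\section{Concluding Remarks}\label{sec:rem}

Theorem~\ref{thm:vs} settles the second closing problem of \cite{FS}, as well as
the first of the four identities in the first closing problem. We have not
obtained a bijection without signs, nor one that is known to run in polynomial
time. The following questions remain.
\begin{enumerate}
\item Is there a bijection between VSASMs and OSASMs that avoids the involution
principle? Corollary~\ref{cor:product} suggests building one by shortening the
diagonal wall step by step, with the plane partition serving as a recording
tableau.
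\item The other three identities in the first problem of \cite{FS} concern the
refined enumeration of VHPASMs and of odd order ASMs with two diagonal walls. We
have not treated them. Can they be obtained from Proposition~\ref{prop:exchange}?
\item Can the factorizations for quarter turn symmetric ASMs in \cite{FS} be
proved bijectively in a similar way?
\end{enumerate}

\appendix

\section{Evaluation of the Determinants}\label{app}

For $a\ge0$ we let $\binom ak$ denote the set of $k$-element subsets of
$\{1,\ldots,a\}$. For $a<0$ we let $\binom ak=(-1)^k\binom{k-a-1}{k}$. Both are
empty if $k<0$. The usual bijection gives a link for Pascal's rule for every
integer $a$. For all integers $\ell$ we have
\begin{equation}\label{eq:cheb}
\partial x^{-\ell}\sim\sum_{i\ge1}\binom{\ell+i-1}{2i-1}\,\xi(x)^{i-1}.
\end{equation}
Indeed, both sides are odd in $\ell$, they agree for $\ell=0,1$, and they satisfy
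$f_{\ell+1}+f_{\ell-1}\sim(\xi+2)f_\ell$.

Let $P_1,\ldots,P_r$ be polynomials in one variable. Repeated subtraction of rows
gives
\begin{equation}\label{eq:dd}
\det\big(P_j(w_i)\big)\sim\Delta(w)\det\big(P_j[w_1,\ldots,w_i]\big).
\end{equation}
Here the divided difference $P[w_1,\ldots,w_i]$ is obtained from $P$ by replacing
$w^k$ with the complete symmetric polynomial $h_{k-i+1}(w_1,\ldots,w_i)$. If each
$P_j$ is monic of degree $j-1$, the last determinant is unitriangular. In
particular we have a link for the Vandermonde determinant.

Take the Vandermonde determinant in
$\alpha_1,\ldots,\alpha_r,-1/\beta_1,\ldots,-1/\beta_s$ and group its terms by the
Laplace expansion along the first $r$ rows. After clearing denominators, this is
the dual Cauchy identity in the form
\begin{equation}\label{eq:cauchy}
\Delta(\alpha)\Delta(\beta)\prod_{i,j}(1+\alpha_i\beta_j)\sim
\sum_\lambda\det\big(\alpha_i^{c_k}\big)\det\big(\beta_j^{d_k}\big),
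\end{equation}
with $\lambda$, $c_k$ and $d_k$ as in Section~\ref{sec:walled}.

Let $\Lambda_i$ be the operator defined through (R3) by
$\Lambda_ix^{-\ell}=\binom{\ell+i-1}{2i-1}$.

\begin{lem}\label{lem:special}
Suppose that
$\Delta(\xi(x))\,G\sim H\cdot\partial_x\sum_\lambda
\gamma_\lambda\det\big(f_{\lambda,k}(x_i)\big)$, where the $\gamma_\lambda$ do not
involve $x$. Then
\[
G|_{x=1}\sim H|_{x=1}\sum_\lambda\gamma_\lambda\det\big(\Lambda_if_{\lambda,k}\big).
\]
\end{lem}

\begin{proof}
The operator $\partial_x$ acts on each row of a determinant separately. By
\eqref{eq:cheb} we have
$\partial f\sim\sum_i(\Lambda_if)\,\xi^{i-1}$. Apply \eqref{eq:dd} with
$w_i=\xi(x_i)$, cancel $\Delta(\xi(x))$ and put $x=1$. Since $\xi(1)\sim0$, the
$i$-th divided difference reduces to the coefficient of $\xi^{i-1}$.
\end{proof}

\begin{lem}\label{lem:tableaux}
In the notation of Section~\ref{sec:walled},
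\begin{align*}
\det_{1\le i,k\le r}\Big(\Lambda_i\big(x^{-(n-r+1-\eta)}(1/x-1)^{\eta+c_k}\big)\Big)
&\sim\mathcal S_\lambda,\\
\det_{1\le i,k\le s}\Big(\Lambda_i\big(y^{-n}(1-y)^{\theta+d_k}\big)\Big)
&\sim\mathcal T_\lambda .
\end{align*}
\end{lem}

\begin{proof}
Pascal's rule and induction on $c$ give
\[
\Lambda_i\big(x^{-\ell}(1/x-1)^c\big)\sim\binom{\ell+i-1}{2i-1-c},\qquad
\Lambda_i\big(y^{-\ell}(1-y)^c\big)\sim\binom{\ell+i-1-c}{2i-1-c}.
\]
Put $\nu_k=r-\eta+1-k$ and $\mu_k=s-\theta+1-k$. These are the parts of the
self-conjugate partitions $\delta_{\lfloor p/2\rfloor}$ and
$\delta_{\lfloor q/2\rfloor}$. After reversing the order of the rows and of the
columns, the two determinants become
\[
\det_{1\le k,l\le r}\binom{n-r+\nu_k}{\nu_k-k-\lambda'_l+l}\qquad\text{and}\qquad
\det_{1\le k,l\le s}h_{\mu_k-k-\lambda_l+l}(1^{n-s+k}),
\]
where $h_d(1^a)$ is the set of weakly increasing sequences of length $d$ with
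terms in $\{1,\ldots,a\}$. These are flagged Jacobi--Trudi determinants
\cite{Wac}, and we recall how they are turned into tableaux.

In the first determinant, the $(k,l)$ entry is the set of paths with steps $(0,1)$
and $(1,1)$ from $(\lambda'_l-l,0)$ to $(\nu_k-k,\,n-r+\nu_k)$. In the second, it
is the set of paths with steps $(0,1)$ and $(1,0)$ from $(\lambda_l-l,1)$ to
$(\mu_k-k,\,n-s+k)$. The Lindstr\"om--Gessel--Viennot involution \cite{GV,Lin}
cancels all intersecting families.

In a non-intersecting family, the $k$-th starting point is joined to the $k$-th
end point. In the second case this is clear, since the end points move up and to
the left as $k$ grows. In the first case, the path to the $k$-th end point has
abscissa at least $\nu_k-k-1$ at the height of the $(k+1)$-st end point, whose
abscissa is $\nu_k-k-2$. So it passes to the right of that point.

Now record the heights at which the non-vertical steps end. In the second case we
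get the rows of a tableau in $\mathcal T_\lambda$. In the first case we get the
columns of a semistandard tableau of shape $\delta_{\lfloor p/2\rfloor}/\lambda$
whose entries in column $k$ are at most $n-r+\nu_k$. Column $k$ ends in row
$\nu_k$ and increases strictly, so this is the condition that defines
$\mathcal S_\lambda$.
\end{proof}

\end{document}
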